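\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}:}

\title{Parallel Batch-Dynamic Spanners with Worst-Case Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to maintain a $(2k-1)$-spanner of an $n$-node graph under batches of edge insertions and deletions, against an oblivious adversary, with polylogarithmic depth and polylogarithmic work per update. The bounds hold for every $k$ and need no amortization. Previous worst-case bounds for near-optimal size were exponential in $k$, even for sequential algorithms. We prove two results:
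\begin{itemize}
\item The base algorithm keeps $O(n^{1+1/k}+n\log n)$ edges in expectation and handles every batch of $b$ updates in $O(b\log^2 n\log^2 k)$ expected work. This improves the $O(n^{1+1/k}\log n)$ size and the $O(bk\log^2 n)$ amortized work of Ghaffari and Koo. The size is optimal for $k\le \log n/\log\log n$, assuming the girth conjecture.
\item An extension bounds the work of every batch with high probability, at the cost of a factor $O(\log^2 n)$ in work and $O(\log n)$ in size.
\end{itemize}
\end{abstract}

\section{Introduction}
A spanner is a sparse subgraph that approximately preserves distances. Ghaffari and Koo~\cite{GK25} gave the first parallel algorithm that maintains one under batches of updates. Their work bound is amortized, and their spanner exceeds the best static size by a factor of $\log n$. Both limitations are inherited from sequential dynamic algorithms. In this paper we remove the first for all $k$, and the second for all $k\le\log n/\log\log n$. We first describe the setting and the known bounds, and then give the precise statements.

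\subsection{Context: Problems and the Model}

\paragraph{Problem Definition---Spanners} Graphs are simple, undirected and unweighted. A subgraph $H$ of $G$ is a \emph{$(2k-1)$-spanner} if the endpoints of each edge of $G$ are within distance $2k-1$ in $H$. One with $O(n^{1+1/k})$ edges always exists~\cite{ADD93}, and Erd\H{o}s's girth conjecture implies that this cannot be improved. We assume $2\le k\le\log n$, since $k=1$ is trivial and $n^{1/k}=O(1)$ at the upper end of this range.

\paragraph{Batch-Dynamic Parallel Algorithms} We measure work and depth on a CRCW PRAM. A batch is a list of at most $\poly(n)$ edge insertions and deletions. After each batch the algorithm reports the edges that entered or left $H$; their number is the \emph{recourse}. The adversary is \emph{oblivious}, meaning that all batches are fixed in advance. An amortized bound controls only the total cost. A \emph{worst-case expected} bound controls the expected cost of each individual batch. A \emph{high-probability worst-case} bound holds for each individual batch with probability $1-n^{-c}$, for any desired constant $c$ (w.h.p.).

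\subsection{State of the Art and Related Work}

\paragraph{Static Parallel Algorithms} Baswana and Sen~\cite{BS07} grow clusters one layer at a time and keep single edges from vertices to adjacent clusters. Clustering with exponential start times~\cite{MPVX15,EN19} attains stretch $2k-1$ and size $O(n^{1+1/k})$.

\paragraph{Dynamic Sequential Algorithms---Amortized Bounds} Ausiello et al.~\cite{AFI06} maintain optimal-size spanners for $k\le3$, in time proportional to the maximum degree. Baswana, Khurana and Sarkar~\cite{BKS12} obtained update times $O(k^2\log^2n)$ and $2^{O(k)}$, with polylogarithmic overheads in size. Forster and Goranci~\cite{FG19} reached size $O(n^{1+1/k}\log n)$ with update time $O(k\log^2 n)$.

\paragraph{Dynamic Sequential Algorithms---Worst-Case Bounds} Bodwin and Krinninger~\cite{BK16} gave sublinear polynomial update times for $k\le 3$. For general $k$, the best bounds we know of are due to Bernstein, Forster and Henzinger~\cite{BFH21}. They obtain worst-case expected time $2^{O(k)}\log n$ with $O(n^{1+1/k}\log^6n\log\log n)$ edges, and high-probability time $2^{O(k)}\log^3n$ with a further $\log n$ factor in size. These times are polynomial in $n$ when $k=\Theta(\log n)$. Algorithms against an adaptive adversary~\cite{BBG22,BSS22,CP25} currently need either a worse stretch--size tradeoff or polynomial update time.

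\paragraph{Batch-Dynamic Parallel Algorithms} The main theorem of Ghaffari and Koo~\cite[Theorem 1.1]{GK25} gives expected size $O(n^{1+1/k}\log n)$, expected amortized work and recourse $O(k\log^2n)$ per update, and depth $O(k\log^2 n)$ per batch.

\subsection{Our Results}

\paragraph{(A) Base Spanner Algorithm} Our main theorem improves all four of these bounds and makes the work and recourse bounds worst-case expected.

\begin{theorem}[\textbf{Worst-Case Batch-Dynamic Spanners}]\label{thm:main}
Let $G$ have $n$ vertices and initially at most $m$ edges, where $m\ge1$. Against an oblivious adversary, a randomized data structure maintains a subgraph $H$ of $G$ with these guarantees:
\begin{itemize}
\item After initialization and after every batch, $H$ is a $(2k-1)$-spanner of $G$ with certainty, and $\E|H|=O(n^{1+1/k}+n\log n)$.
\item Every batch of $b$ updates has expected recourse $O(b\log n\log k)$.
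\end{itemize}
Its costs are:
\begin{itemize}
\item $O(m\log n)$ expected work for initialization,
\item $O(b\log^2n\log^2k)$ expected work for every batch of $b$ updates,
\item $O(\log^2n\log k)$ depth, w.h.p., for initialization and for every batch.
\end{itemize}
\end{theorem}

To our knowledge, two consequences are new even for single sequential updates. One is a polylogarithmic worst-case update time for all $k$ with size $\tilde O(n^{1+1/k})$. The other is size $O(n^{1+1/k})$ with polylogarithmic update time, amortized or not, which we obtain for $k\le\log n/\log\log n$.

For larger $k$ we do not reach the optimal size. For constant $k$, the $2^{O(k)}$-type sequential algorithms above are faster, though their spanners are larger. Also, the initialization in~\cite{GK25} has depth $O(\log^2n)$ and its output has no $n\log n$ term, so it is slightly better than ours.

The algorithm stores a short replacement walk for each edge outside $H$. When an edge is deleted, all edges whose walks use it are treated as new insertions. This idea appears in earlier dynamic spanners with embeddings~\cite{CKL22,KMZ25}, which bound the \emph{maximum} congestion; that quantity is at least $|E(G)|/|H|$. Against an oblivious adversary it suffices that each fixed edge lies on few walks \emph{in expectation}. Our main ingredient is a static construction with this property and stretch exactly $2k-1$. It follows the layered growth of~\cite{BS07}, with random parents as in~\cite{BKS12}, but makes each parent an \emph{exactly uniform} neighbor. The paths to cluster centers are then stationary random walks, so congestion adds up over the layers instead of multiplying. The construction also becomes sparser as its input becomes denser. This is why the logarithmically many levels of a Bentley--Saxe hierarchy~\cite{BS80} do not multiply the $n^{1+1/k}$ term.

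\paragraph{(B) Extension to High-Probability Bounds} By adapting the reduction of~\cite{BFH21} to batches, we obtain the following.

\begin{theorem}[\textbf{High-Probability Worst-Case Bounds}]\label{thm:whp}
For any oblivious sequence of $\poly(n)$ updates, a randomized data structure maintains a subgraph that is always a $(2k-1)$-spanner. For every batch of $b$ updates, w.h.p.,
\begin{itemize}
\item the resulting spanner has $O(n^{1+1/k}\log n+n\log^2n)$ edges, and
\item the batch takes $O(b\log^4n\log^2k)$ work and $O(\log^2n\log k)$ depth.
\end{itemize}
\end{theorem}

\section{Preliminaries}
Logarithms written $\log$ are binary, and $n$ exceeds a large constant. As in~\cite{GK25}, we sample and compare exponential random variables at unit cost.

\paragraph{Search Trees} On a set of size $\poly(n)$, a batch of insertions, deletions or searches takes $O(\log n)$ work per element and $O(\log n)$ depth~\cite{PP01}. The same bounds hold for sorting and, by storing subtree sizes, for rank queries.

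\paragraph{Semisorting} An array of $x$ records can be grouped by key in $O(x)$ expected work and, w.h.p., $O(\log x)$ depth~\cite{GSSB15}. We pad such arrays to length at least $n$. Prefix sums then give the size and the minimum of every group.

\paragraph{Exponential Clocks} A \emph{clock} is an exponential random variable of rate $1$. For independent clocks $X_1,X_2,\dots$ and weights $a_1,a_2,\dots>0$ with sum $a$, the minimum of $X_u/a_u$ has mean $1/a$ and is attained at $u$ with probability $a_u/a$. Sharing clocks between several such choices is a standard coupling; see, e.g.,~\cite{BNS13}.

\section{Partial Spanners with Low Expected Congestion}
A \emph{partial spanner} of an edge set $F$ consists of a set $C\subseteq F$ of \emph{covered} edges, a \emph{backbone} $S\subseteq F$, and, for each $e\in C$, a walk $P_e$ in $S$ of length at most $2k-1$ joining the endpoints of $e$. We write $\load(f)$ for the number of $e\in C$ with $f\in P_e$.

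Let $c_0$ be a large constant. For an integer $D$ with $c_0n^{1/k}\le D\le n$, define
\begin{equation}\label{eq:par}
r=\max\{n^{1/k},D^{1/21}\},\quad q=(D/r)^{1/20},\quad t=\Big\lceil\frac{\ln n}{\ln r}\Big\rceil,\quad \gamma=\max\Big\{\frac1t,\frac{\ln q}{2\ln r}\Big\}.
\end{equation}
Then $D=rq^{20}$, $c_0^{1/21}\le q\le r$, $2\le t\le k$, $r^t\ge n$ and $\gamma\le1/2$. We take $c_0$ large enough that $\ln q\ge18$. This gives $\gamma\ge9/\ln D$, so we may also assume $3D^{-1/2}\le\gamma/64$. No constant has been optimized. The goal of this section is the following lemma.

\begin{lemma}\label{lem:cover}
Given a set $F$ of exactly $nD$ edges, a procedure $\textsc{Cover}(F,D)$ returns a partial spanner of $F$ such that
\begin{itemize}
\item[(a)] $\E|C|\ge\gamma|F|/64$,
\item[(b)] $\E|S|\le4\E|C|/q^{21}+O(n+knD^{-1/4})$,
\item[(c)] $\E[\load(f)]\le4t$ for every $f\in F$.
\end{itemize}
It uses $O(t|F|)$ expected work and, w.h.p., $O(t\log n)$ depth.
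\end{lemma}

\subsection{The Covering Procedure}
Split each vertex of degree $d$ in $F$ into $\lceil d/D\rceil$ copies, dividing its edges among them so that every copy has degree in $[1,D]$. The resulting simple graph has $n'\le3n$ vertices. Its edges correspond to those of $F$, and its walks map to walks in $F$, so we work in this graph throughout the section. Let $N(v)$ be the set of neighbors of $v$.

An \emph{arc} is an oriented edge $(v,w)$; there are $2nD$ arcs. A random vertex is \emph{stationary} if it is distributed as an endpoint of a uniform arc. For a stationary $v$,
\begin{equation}\label{eq:deg}
\E[1/\deg v]=n'/(2nD)\le 3/(2D).
\end{equation}

Algorithm~\ref{alg:label} gives every vertex $v$ labels $\lambda_i(v)$, parents $p_i(v)$ and a star center $s(v)$. Following the parents $p_{i-1},\dots,p_0$ from a vertex $w$ gives a walk $W_i(w)$ of length $i$ that ends at $\lambda_i(w)$.

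\begin{algorithm}[ht]
\caption{Labels and parents}\label{alg:label}
\begin{algorithmic}[1]
\State Draw independent clocks $X_i(u)$, $Y_i(u)$, $Z(u)$ for all vertices $u$ and all $0\le i<t$.
\State For all $v$, set $\lambda_0(v)=v$ and let $s(v)$ be the neighbor of $v$ that minimizes $Z$.
\For{$i=0,\dots,t-1$}\Comment{step $i$}
\For{all vertices $v$ in parallel}
\State Partition $N(v)$ into the sets $A_i(v,u)=\{w\in N(v):\lambda_i(w)=u\}$.
\State Let $u$ minimize $X_i(u)/|A_i(v,u)|$ over the nonempty sets; call the minimum $\xi_i(v)$.
\State Set $\lambda_{i+1}(v)=u$, and let $p_i(v)$ be the vertex of $A_i(v,u)$ that minimizes $Y_i$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Next, independently of the clocks, choose one of the following $2t-1$ \emph{modes} uniformly at random. The mode assigns a key to each arc $(v,w)$.
\begin{itemize}
\item In \emph{plain mode $i$}, for $0\le i\le t-1$, the key is $(v,\lambda_i(w))$.
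\item In \emph{star mode $i$}, for $0\le i\le t-2$, the key is $(s(v),\lambda_i(w))$.
\end{itemize}
Arcs with the same key form a \emph{group}, which is \emph{big} if it has at least $q^{21}$ arcs. Each group picks a uniformly random member as its \emph{representative}.

The \emph{route} of an arc $(v,w)$ with representative $(v',w')$ first goes from $v$ to $v'$. In plain mode $v=v'$, and in star mode it passes through $s(v)=s(v')$. It then crosses $(v',w')$, follows $W_i(w')$, and follows $W_i(w)$ backwards. Its length is $2i+1$ in plain mode and $2i+3$ in star mode, hence at most $2t-1\le2k-1$.

One more test keeps the union of the routes small. If the index $i$ of the mode is positive, let
\[
U=\{x: X_{i-1}(\lambda_{i-1}(x))\cdot Y_{i-1}(x)\le D^{-1/2}\}.
\]
A vertex $w$ is \emph{anchored} if $i=0$ or $p_{i-1}(w)\in U$. An arc $(v,w)$ is \emph{accepted} if its group is big and both $w$ and $w'$ are anchored. The procedure covers each edge $e$ that has an accepted arc, takes the route of one such arc as $P_e$, and lets $S$ be the union of these walks.

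\subsection{Stationarity of the Walks}
Let $\cF_i$ denote the clocks of steps $0,\dots,i-1$. They determine $\lambda_i$.

\begin{lemma}\label{lem:step}
Fix $v$ and condition on $\cF_i$. Then $x=p_i(v)$ is a uniform neighbor of $v$, and
\[\E[\xi_i(v)]=\E[X_i(\lambda_i(x))\,Y_i(x)]=1/\deg v.\]
Likewise, $s(v)$ is a uniform neighbor of $v$ and $\E[Z(s(v))]=1/\deg v$.
\end{lemma}
\begin{proof}
The weights $|A_i(v,u)|$ sum to $\deg v$. So $\xi_i(v)$ has mean $1/\deg v$, and $u$ is selected with probability $|A_i(v,u)|/\deg v$. Given also the clocks $X_i$, the vertex $x$ is uniform in $A_i(v,u)$ and $Y_i(x)$ has mean $1/|A_i(v,u)|$. As $\lambda_i(x)=u$, the conditional mean of the product is $\xi_i(v)$. The claim about $s(v)$ is the case of unit weights.
\end{proof}

\begin{lemma}\label{lem:stat}
Let $h\le t$, let $v_h$ be stationary and independent of the clocks, and put $v_i=p_i(v_{i+1})$ for $0\le i<h$. Then each arc $(v_{i+1},v_i)$ is uniform and independent of $\cF_i$.
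\end{lemma}
\begin{proof}
We use downward induction on $i$. The vertex $v_{i+1}$ is stationary and independent of $\cF_{i+1}$, by assumption if $i+1=h$ and by induction otherwise. So conditioning on $\cF_i$ and $v_{i+1}$ does not change the distribution of the clocks of step $i$. By Lemma~\ref{lem:step}, $v_i$ is then a uniform neighbor of $v_{i+1}$.
\end{proof}

\subsection{Many Arcs Lie in Big Groups}
Consider the walk $v_t,\dots,v_0$ of Lemma~\ref{lem:stat} with $h=t$. Note that $\lambda_i(v_i)=v_0$ for all $i$. Let $a_i=|A_i(v_{i+1},v_0)|$. Call step $i$ \emph{large} if $a_i\ge q^{21}$ and \emph{small} if $a_i<q^{12}$. Let $\alpha_i$ be the probability that step $i$ is large, and let $\beta_i$ be the probability that neither step $i$ nor step $i+1$ is small.

A label that survives a step with a low value of $a_i$ must have had an unusually low clock. Among only $3n$ labels, none is that lucky too often. We make this precise with a score, in the spirit of the entropy bound for Poisson functional representations~\cite{LE18}.

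\begin{lemma}\label{lem:dich}
Either $\sum_{i=0}^{t-1}\alpha_i\ge\gamma t/4$ or $\sum_{i=0}^{t-2}\beta_i\ge t/16$.
\end{lemma}
\begin{proof}
Define
\[
g(x)=\frac13\Big(1+\frac{D}{q^{21}}e^{-xD/q^{21}}+\frac{D}{q^{12}}e^{-xD/q^{12}}\Big).
\]
For a clock $X$ and $y>0$ we have $\E[ye^{-yX}]=y/(1+y)$, so $\E[g(X)]\le1$. Hence $\sum_u\prod_{i<t}g(X_i(u))$ has mean at most $3n$. Put $z_i=D\,\xi_i(v_{i+1})$. Since $v_{i+1}$ is stationary and independent of $\cF_{i+1}$, Lemma~\ref{lem:step} and~\eqref{eq:deg} give $\E[z_i]\le3/2$. By Markov's inequality, with probability at least $1/2$ both
\begin{equation}\label{eq:good}
\prod_{i<t}g(X_i(v_0))\le12n\qquad\text{and}\qquad\sum_{i<t}z_i\le6t.
\end{equation}

We have $X_i(v_0)=a_iz_i/D$, $D/q^{21}=r/q$ and $D/q^{12}=rq^8$. Keeping a single term of $g$ shows that
\[
\ln\big(3g(X_i(v_0))\big)\ge
\begin{cases}
0&\text{always},\\
\ln r-\ln q-z_i&\text{if step $i$ is not large},\\
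\ln r+8\ln q-z_i&\text{if step $i$ is small}.
\end{cases}
\]
Suppose that $\ell$ steps are large, $\sigma$ steps are small, and~\eqref{eq:good} holds. Summing over $i$,
\[
(t-\ell)\ln r+(8\sigma-t)\ln q\le\ln(12n)+6t+t\ln3\le t\ln r+9t,
\]
so $\ell\ln r\ge(8\sigma-t)\ln q-9t$. There are two cases.
\begin{itemize}
\item If $\sigma\ge t/4$, then $\ell\ln r\ge t(\ln q-9)\ge (t/2)\ln q$. In particular $\ell\ge1$, and so $\ell\ge\gamma t$.
\item If $\sigma<t/4$, at least $t-1-2\sigma>t/2-1$ pairs of consecutive steps contain no small step. Being an integer, this number is at least $(t-1)/2\ge t/4$.
\end{itemize}
One of the two cases occurs together with~\eqref{eq:good} with probability at least $1/4$. Taking expectations gives the lemma.
\end{proof}

The second alternative is the one that star modes exploit.

\begin{lemma}\label{lem:modes}
The probability that a uniform arc lies in a big group is $\alpha_i$ in plain mode $i$, and at least $\beta_i-4/q$ in star mode $i$.
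\end{lemma}
\begin{proof}
In plain mode the group of $(v_{i+1},v_i)$ has $a_i$ arcs, so the first claim follows from Lemma~\ref{lem:stat}.

For star mode, call a pair $(x,u)$ \emph{rich} if $\sum_{v\in N(x)}|A_i(v,u)|\ge q^{23}$. This depends only on $\cF_i$. For fixed $x$ these sums total at most $D^2$, so at most $D^2/q^{23}$ pairs $(x,u)$ are rich.

We first show that $(v_{i+2},\lambda_i(v_i))$ is rich with probability at least $\beta_i-1/q$. Condition on $\cF_{i+1}$, under which $(x,v)=(v_{i+2},v_{i+1})$ is a uniform arc. Divide the arcs $(x,v)$ into classes according to the pair $(x,u)$, where $u=\lambda_{i+1}(v)=\lambda_i(p_i(v))$. Step $i+1$ is not small exactly when the class has at least $q^{12}$ arcs. Step $i$ is not small exactly when $|A_i(v,u)|\ge q^{12}$. If $(x,u)$ is not rich, the latter holds for fewer than $q^{11}$ arcs of the class. So with probability at most $1/q$, neither step is small and yet $(x,u)$ is not rich. This proves the claim.

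Now let $(v,w)$ be a uniform arc. Given $\cF_i$, the triples $(s(v),v,w)$ and $(v_{i+2},v_{i+1},v_i)$ have the same distribution: the middle vertex is stationary, and the other two are independent uniform neighbors of it. For the second triple this holds because $(v_{i+2},v_{i+1})$ is uniform and independent of the clocks of steps $0,\dots,i$. Thus the key of $(v,w)$ is rich with probability at least $\beta_i-1/q$.

Call $x$ \emph{early} if $Z(x)\le q/D$. By Lemma~\ref{lem:step}, \eqref{eq:deg} and Markov's inequality, $s(v)$ fails to be early with probability at most $3/(2q)$. The expected number of rich keys $(x,u)$ with $x$ early is at most $3n\cdot(q/D)\cdot D^2/q^{23}=3nD/q^{22}$. Those of their groups that are not big contain at most $3nD/q$ arcs in expectation, which is a $3/(2q)$ fraction of all arcs. The three losses add up to $4/q$.
\end{proof}

\subsection{Size and Congestion}
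\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $(v,w)$ be a uniform arc, independent of the procedure, and let $(v',w')$ be its representative. For every fixed mode and fixed clocks, $(v',w')$ is a uniform member of the group of a uniform arc. So it is also a uniform arc, independent of the mode and the clocks.

(a) Let $\phi$ be the probability that the group of $(v,w)$ is big. Averaging over the modes with Lemmas~\ref{lem:dich} and~\ref{lem:modes},
\[
\phi\ge\min\Big\{\frac\gamma8,\ \frac12\Big(\frac1{16}-\frac4q\Big)\Big\}\ge\frac\gamma{32}.
\]
By Lemma~\ref{lem:step}, \eqref{eq:deg} and Markov's inequality, each of $w$ and $w'$ fails to be anchored with probability at most $\frac32D^{-1/2}$. So $(v,w)$ is accepted with probability at least $\phi-3D^{-1/2}\ge\phi/2$. Each edge has two arcs, which gives $\E|C|\ge\phi|F|/2\ge\gamma|F|/64$.

(b) An edge of $S$ is a representative of a big group, an edge $\{x,s(x)\}$, an edge $\{x,p_{i-1}(x)\}$, or an edge of $W_{i-1}(x)$ for some $x\in U$. The expected number of big groups is at most $2\phi|F|/q^{21}\le4\E|C|/q^{21}$. The next two kinds contribute at most $6n$ edges, and the last at most $k|U|$. Given $\cF_{i-1}$, the two factors in the definition of $U$ are independent clocks $X,Y$. Since $\E[X^{-1/2}]=\sqrt\pi$, Markov's inequality gives $\Pr[XY\le D^{-1/2}]\le\pi D^{-1/4}$. Hence $\E|U|=O(nD^{-1/4})$.

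(c) Fix the mode. Each of the at most $2t-1$ edges on the route of $(v,w)$ is, taken alone, uniform in $F$. We showed this above for $(v',w')$. It follows from Lemma~\ref{lem:step} for the two star edges, and from Lemma~\ref{lem:stat} for the edges of $W_i(w)$ and $W_i(w')$. So the route contains $f$ with probability at most $2t/|F|$. Summed over all $2|F|$ arcs, accepted or not, at most $4t$ routes contain $f$ in expectation.

The splitting, each of the $t$ steps, and the grouping each take $O(1)$ semisorts and prefix sums on $O(|F|)$ records. Writing out the walks takes $O(t|F|)$ work.
\end{proof}

\section{Fully-Dynamic $(2k-1)$-Spanners}
We now prove Theorem~\ref{thm:main}. Let $D_0=\lceil c_0(n^{1/k}+\log n)\rceil$, $D_j=2^jD_0$ and $M_j=nD_j$. Thus the target size is $O(M_0)$. If $D_0\ge n/2$, we simply keep $H=G$. Otherwise we use \emph{levels} $0,\dots,J$, where $J$ is the least index with $D_J\ge n/2$. Let $r_j,q_j,t_j,\gamma_j$ be the parameters~\eqref{eq:par} for $D=D_j$, and let $R_j=\lceil128/\gamma_j\rceil$.

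\subsection{Building One Level}
The procedure $\textsc{Build}_j(F)$ runs $R_j$ iterations. Each iteration divides the edges of $F$ that are still uncovered into chunks of exactly $M_j$ edges, leaving fewer than $M_j$ aside. It then calls $\textsc{Cover}(\cdot,D_j)$ on all chunks in parallel. The output is the union of all the partial spanners. If $|F|<M_j$, the procedure returns immediately.

\begin{lemma}\label{lem:build}
For every $F$, the output of $\textsc{Build}_j(F)$ satisfies $\E|F\setminus C|\le M_j+|F|/4$, $\E[\load(f)]\le4R_jt_j$ for all $f$, and
\[
\E|S|=O(|F|/M_j)\cdot n\big(r_j/q_j+R_j+kR_jD_j^{-1/4}\big).
\]
It uses $O(1+R_jt_j|F|)$ expected work and, w.h.p., $O(R_jt_j\log n)$ depth.
\end{lemma}
\begin{proof}
If an iteration starts with $x$ uncovered edges and ends with $x'$, then Lemma~\ref{lem:cover}(a) gives $\E[x']-M_j\le(1-\gamma_j/64)(x-M_j)$. The first claim follows as $(1-\gamma_j/64)^{R_j}\le1/4$. Each edge is in at most one chunk per iteration, which gives the bound on the load. For the size, sum Lemma~\ref{lem:cover}(b) over the at most $R_j|F|/M_j$ calls. The covered sets are disjoint subsets of $F$, and $M_j/q_j^{21}=nr_j/q_j$. The costs follow from the same count of calls.
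\end{proof}

\begin{lemma}\label{lem:sums}
We have $R_jt_j=O(\log n)$ for every $j$, and
\[
\sum_jR_jt_j=O(\log n\log k),\qquad\sum_j\big(r_j/q_j+R_j+kR_jD_j^{-1/4}\big)=O(D_0).
\]
\end{lemma}
\begin{proof}
By definition, $R_j=O(\min\{t_j,\log r_j/\log q_j\})$. This gives $R_jt_j=O(\log n)$ and $R_j=O(\log D_j)$. The latter implies $\sum_jkR_jD_j^{-1/4}=O(k)=O(\log n)$. Let $L=(\log n)/k\ge1$.

Consider first the levels with $D_j\le n^{21/k}$. Here $r_j=n^{1/k}$, $t_j=k$, $q_j\ge\max\{2,2^{j/20}\}$ and $j\le20L$. So $\sum r_j/q_j=O(n^{1/k})$ and $R_j=O(\min\{k,L/(j+1)\})$. The levels with $j+1\le L/k$ contribute $O(L)$ to $\sum R_j$. The others contribute $O(L)$ times a harmonic sum from $L/k$ to $21L$, which is $O(L\log k)$. Hence $\sum R_j=O(\log n)$ and $\sum R_jt_j=O(\log n\log k)$.

On the other $O(\log n)$ levels, $q_j=r_j$, $R_j=O(1)$ and $t_j=O(\log n/\log D_j)$. The numbers $\log D_j$ are spaced one apart between $21L$ and $\log n=kL$. So $\sum t_j=O(\log n\log k)$.
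\end{proof}

Fix an integer $\kappa=\Theta(\log n\log k)$ with $\kappa\ge1+4\sum_jR_jt_j$.

\subsection{Batch-Dynamic Maintenance of the Levels}
Number the updates $1,2,\dots$, and let \emph{time} $\tau$ be the moment after $\tau$ updates. We regard every insertion as creating a new edge, so a deleted edge never returns. A \emph{checkpoint} is time $0$ or the end of a batch.

Let $T_j=2^j\lfloor M_0/\kappa\rfloor$, and draw an offset $\omega$ uniformly from $\{0,\dots,T_J-1\}$. An \emph{epoch} of level $j$ is a maximal interval of times $\tau\ge0$ on which $\lfloor(\tau+\omega)/T_j\rfloor$ is constant. Epochs of different levels are nested. A level \emph{expires} in a batch if the checkpoints before and after the batch lie in different epochs of that level. The expiring levels therefore form a prefix $0,\dots,h$, with $h=-1$ if there are none.

Each level stores a partial spanner. Each edge of $G$ is either \emph{held} by one level or \emph{loose}. The spanner $H$ consists of the loose edges and the undeleted edges of all backbones. To initialize, we declare all edges loose and run lines~\ref{ln:build}--\ref{ln:out} of Algorithm~\ref{alg:update} with $h=J$.

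\begin{algorithm}[ht]
\caption{Processing a batch}\label{alg:update}
\begin{algorithmic}[1]
\State Discard the expiring levels $0,\dots,h$. The edges they hold become loose.
\State Apply the updates to $G$. Inserted edges are loose.
\For{all deleted edges $f$ and all levels $j>h$ in parallel}
\State Make loose every edge $e$ held by level $j$ with $f\in P_e$.\label{ln:evict}
\EndFor
\For{$j=h,h-1,\dots,0$}\label{ln:build}
\State Run $\textsc{Build}_j$ on the loose edges, with fresh randomness. Level $j$ holds those it covers.
\EndFor
\State Update $H$ and report the changes.\label{ln:out}
\end{algorithmic}
\end{algorithm}

\paragraph{Invariant} At every checkpoint, if $e$ is held by a level, then no edge of its walk $P_e$ has been deleted.

\smallskip
This holds when the level is built, and line~\ref{ln:evict} preserves it. Consequently $H$ is always a $(2k-1)$-spanner.

\paragraph{Data Structures} Search trees store $G$ and $H$. Each edge has a record that says whether it is loose, deleted, or held by a given level. For each level, the record also points to the list of edges whose walks use it. One semisort at the end of a build produces these lists, and line~\ref{ln:evict} scans them. An edge inserted and deleted in the same batch is cancelled by sorting.

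If $h=-1$, we update $H$ by removing the deleted edges and adding the newly loose ones. If $h\ge0$, we collect the loose edges in an array by scanning the old $H$, the discarded levels and the newly loose edges. After the builds, we recompute $H$ from its definition and compare it with the old one.

\subsection{Work, Depth and Recourse}
For use in Section~\ref{sec:whp}, we prove the next two lemmas in a slightly more general setting. The sequence of updates is fixed, but the end of each batch may depend on the random choices made before that batch.

Level $j$ is built at most once in each of its epochs $I$, namely at the first checkpoint in $I$. Let $F_I$, $Q_I$, $S_I$ and $\load_I$ be the input, the uncovered edges, the backbone and the loads of that build. These are empty or zero if $I$ has no checkpoint. Whether the build happens, and on which input, is decided before its random bits are drawn. So Lemma~\ref{lem:build} applies to it conditionally on the past.

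Let $f_\tau$ be the edge of update $\tau$, and define
\[
\Lambda_\tau=1+\sum_{I\ni\tau}\load_I(f_\tau),\qquad K_I=|Q_I|+\sum_{\tau\in I,\ \tau\ge1}\Lambda_\tau,\qquad B_I=K_I+\sum_{I'\supseteq I}|S_{I'}|.
\]
The first sum has one epoch from each level. We use $B_I$ only for epochs of level $0$, and then the last sum also has one epoch from each level.

If a level does not expire in the batch containing $\tau$, it was built for the epoch containing $\tau$. So update $\tau$ scans at most $\Lambda_\tau$ list entries and makes at most $\Lambda_\tau$ edges loose. Since $f_\tau$ is fixed in advance,
\begin{equation}\label{eq:lambda}
\E[\Lambda_\tau\mid\omega]\le1+4\sum_jR_jt_j\le\kappa.
\end{equation}

\begin{lemma}\label{lem:size}
For every epoch $I$ of level $j$, $\E[|F_I|\mid\omega]\le8M_j$. If $j=0$, then $|H|\le B_I$ at every checkpoint in $I$, and $\E[B_I\mid\omega]=O(M_0)$.
\end{lemma}
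\begin{proof}
Condition on $\omega$. Right after the build of $I$, the edges not held by levels $j,\dots,J$ are exactly those of $Q_I$. None of these levels expires up to the last checkpoint in $I$. Until then, further edges join this set only through insertions and line~\ref{ln:evict}. So the set has at most $K_I$ edges at every checkpoint in $I$. It follows that $|F_{I'}|\le K_I$ for each epoch $I'\subseteq I$ of level $j-1$, and that $|H|\le B_I$ if $j=0$.

We now use downward induction on $j$. At the top level, $|F_I|\le n^2/2\le M_J$. If $\E|F_I|\le8M_j$, then Lemma~\ref{lem:build} and~\eqref{eq:lambda} give
\[
\E[K_I]\le M_j+2M_j+T_j\kappa\le4M_j.
\]
This equals $8M_{j-1}$ for $j\ge1$, which completes the induction. For $j=0$ it gives $\E[K_I]\le4M_0$. Finally, by Lemmas~\ref{lem:build} and~\ref{lem:sums}, the expected backbone sizes sum to $O(nD_0)=O(M_0)$.
\end{proof}

\begin{lemma}\label{lem:charge}
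There are random variables $w_\tau,y_\tau\ge0$ with $\E[w_\tau]=O(\kappa^2)$ and $\E[y_\tau]=O(\kappa)$ such that each batch has work at most $\sum w_\tau$ and recourse at most $\sum y_\tau$, the sums being over the updates of that batch.
\end{lemma}
\begin{proof}
We charge each update $\tau$ with $O(\Lambda_\tau\log n)$ work and $\Lambda_\tau$ recourse. This pays for everything in a batch where no level expires.

Suppose that level $j$ expires, with old epoch $I$ and new epoch $I'$. Discarding the old structure costs $O(1+R_jt_j|F_I|)$, which we charge to the first update after $I$. We charge the work of the new build to the first update in $I'$. Both updates belong to the batch. For $j=0$, the same two updates also receive $O(B_I\log n)$ and $O(B_{I'}\log n)$ work, and $B_I$ and $B_{I'}$ recourse, respectively. This pays for scanning and recomputing $H$.

An update $\tau$ receives such charges from level $j$ only if $T_j$ divides $\tau+\omega$, and then only for the epochs containing $\tau-1$ and $\tau$. This event depends only on $\omega$ and has probability $1/T_j$. Using~\eqref{eq:lambda}, Lemmas~\ref{lem:build} and~\ref{lem:size}, and $M_j/T_j=O(\kappa)$, we obtain
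\[
\E[w_\tau]=O\Big(\kappa\log n+\sum_j\frac{R_jt_jM_j}{T_j}+\frac{M_0\log n}{T_0}\Big)=O(\kappa^2),\qquad
\E[y_\tau]=O\Big(\kappa+\frac{M_0}{T_0}\Big)=O(\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The invariant gives the stretch, Lemma~\ref{lem:size} gives the size, and Lemma~\ref{lem:charge} gives the work and recourse of each batch. The builds have total depth $O(\sum_jR_jt_j\log n)=O(\log^2n\log k)$ w.h.p., and the remaining operations have depth $O(\log n)$.

At initialization, the records and search trees take $O(m\log n)$ work. Levels with $M_j>m$ return immediately. By Lemmas~\ref{lem:build}, \ref{lem:sums} and~\ref{lem:size}, each other level takes $O(M_j\log n)$ expected work. These terms form a geometric series with sum $O(m\log n)$.
\end{proof}

\section{Extension to High-Probability Bounds}\label{sec:whp}
Following Bernstein, Forster and Henzinger~\cite{BFH21}, we run independent copies on a work budget and show that one of them is up to date. The dyadic argument below is theirs. The batch setting adds one difficulty: a copy that is many batches behind cannot replay them in low depth. We let it merge them instead. The merging depends on the copy's own randomness, and Lemmas~\ref{lem:size} and~\ref{lem:charge} allow exactly this.

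\begin{proof}[Proof of Theorem~\ref{thm:whp}]
Initialize $c\log n$ independent copies of the data structure. By Lemma~\ref{lem:size}, we can fix an integer $B=O(M_0)$ that is at least $4\E[B_I\mid\omega]$ for all epochs $I$ of level $0$. Each copy \emph{exports} the first $B$ edges of its spanner in search-tree order, or all of them if there are fewer. A shared search tree counts how many copies export each pair of vertices. Let $H^*$ be the set of current edges with a positive count.

A \emph{job} of a copy takes all updates that have arrived and that the copy has not yet handled, and processes them as one batch in private memory. If this changes $y$ edges of its spanner, the export changes in at most $2y$ edges. Rank queries find them in $O(y\log n)$ work. The job then commits these changes, deletions first, and we count each as $\log n$ units of work. Thus an export never exceeds $B$ edges, and $|H^*|=O(M_0\log n)$ at all times. By Lemma~\ref{lem:charge}, the work of a job is at most the sum of charges $w'_\tau=w_\tau+O(y_\tau\log n)$ over its updates, where $\E[w'_\tau]\le\bar w$ for some $\bar w=O(\kappa^2)$.

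Let $\rho=c'\bar w\log n$ for a large constant $c'$. When a batch of $b$ updates arrives, each copy may spend $\rho b$ units of work. It first resumes its suspended job, if it has one. Once that is finished, it starts a job for all pending updates. If the budget runs out, the running job is suspended. All changes committed during the batch are applied to the shared tree together. Each copy works on at most two jobs, so the depth is $O(\log^2n\log k)$ w.h.p. The total work is $O(\rho b\log n)=O(b\log^4n\log^2k)$.

Call a copy \emph{ready} if it has no pending updates, no unfinished job, and at most $B$ spanner edges. If some copy is ready, then $H^*$ contains its spanner of the current graph, and we output $H^*$. Otherwise we output $G$. The output is therefore always a $(2k-1)$-spanner. It remains to show that after any fixed batch, some copy is ready w.h.p. Applied to a batch and its predecessor, this also shows that w.h.p.\ the batch does not pay for switching between $H^*$ and $G$.

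Fix a copy and a batch ending at time $\tau$. Suppose the copy has work left. Let $\tau_0$ be the last end of a batch at which it had none, or $0$ if there is no such batch. Since $\tau_0$, it has spent its full budget on jobs made of updates in $(\tau_0,\tau]$. So the charges of these updates sum to at least $\rho(\tau-\tau_0)$. Choose $a$ with $2^{a-1}<\tau-\tau_0\le2^a$. Then the charges of the updates in $(\tau-2^a,\tau]$ sum to more than $\rho2^{a-1}$. For fixed $a$, this has probability at most $2\bar w/\rho$ by Markov's inequality. There are $O(\log n)$ values of $a$, as $\tau\le\poly(n)$. So for large $c'$ the copy has work left with probability at most $1/4$.

If it has no work left, then $\tau$ is one of its checkpoints. Its spanner then has at most $B_I$ edges, where $I$ is the level-$0$ epoch containing $\tau$, and $\Pr[B_I>B]\le1/4$. So each copy is ready with probability at least $1/2$. The copies are independent, and hence none is ready with probability at most $n^{-c}$.
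\end{proof}

\begin{thebibliography}{MPVX15}
\small
\bibitem[ADD+93]{ADD93} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 1993.
\bibitem[AFI06]{AFI06} G.~Ausiello, P.~G. Franciosa, and G.~F. Italiano. Small stretch spanners on dynamic graphs. \emph{J. Graph Algorithms Appl.}, 2006.
\bibitem[BBG+22]{BBG22} A.~Bernstein, J.~van~den Brand, M.~Probst Gutenberg, D.~Nanongkai, T.~Saranurak, A.~Sidford, and H.~Sun. Fully-dynamic graph sparsifiers against an adaptive adversary. \emph{ICALP}, 2022.
\bibitem[BFH21]{BFH21} A.~Bernstein, S.~Forster, and M.~Henzinger. A deamortization approach for dynamic spanner and dynamic maximal matching. \emph{ACM Trans. Algorithms}, 2021. arXiv:1810.10932.
\bibitem[BK16]{BK16} G.~Bodwin and S.~Krinninger. Fully dynamic spanners with worst-case update time. \emph{ESA}, 2016.
\bibitem[BKS12]{BKS12} S.~Baswana, S.~Khurana, and S.~Sarkar. Fully dynamic randomized algorithms for graph spanners. \emph{ACM Trans. Algorithms}, 2012.
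\bibitem[BNS13]{BNS13} N.~Buchbinder, J.~Naor, and R.~Schwartz. Simplex partitioning via exponential clocks and the multiway cut problem. \emph{STOC}, 2013.
\bibitem[BS80]{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1980.
\bibitem[BS07]{BS07} S.~Baswana and S.~Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Struct. Algorithms}, 2007.
\bibitem[BSS22]{BSS22} S.~Bhattacharya, T.~Saranurak, and P.~Sukprasert. Simple dynamic spanners with near-optimal recourse against an adaptive adversary. \emph{ESA}, 2022.
\bibitem[CKL+22]{CKL22} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{FOCS}, 2022.
\bibitem[CP25]{CP25} J.~Chuzhoy and M.~Parter. Fully dynamic algorithms for graph spanners via low-diameter router decomposition. \emph{SODA}, 2025. Full version: arXiv:2601.20718.
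\bibitem[EN19]{EN19} M.~Elkin and O.~Neiman. Efficient algorithms for constructing very sparse spanners and emulators. \emph{ACM Trans. Algorithms}, 2019.
\bibitem[FG19]{FG19} S.~Forster and G.~Goranci. Dynamic low-stretch trees via dynamic low-diameter decompositions. \emph{STOC}, 2019.
\bibitem[GK25]{GK25} M.~Ghaffari and J.~Koo. Parallel batch-dynamic algorithms for spanners, and extensions. arXiv, July 2025.
\bibitem[GSSB15]{GSSB15} Y.~Gu, J.~Shun, Y.~Sun, and G.~E. Blelloch. A top-down parallel semisort. \emph{SPAA}, 2015.
\bibitem[KMZ25]{KMZ25} R.~Kyng, S.~Meierhans, and G.~Z\"ocklein. A simple dynamic spanner via APSP. \emph{ICALP}, 2025. arXiv:2408.11368.
\bibitem[LE18]{LE18} C.~T. Li and A.~El~Gamal. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inf. Theory}, 2018.
\bibitem[MPVX15]{MPVX15} G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu. Improved parallel algorithms for spanners and hopsets. \emph{SPAA}, 2015.
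\bibitem[PP01]{PP01} H.~Park and K.~Park. Parallel algorithms for red--black trees. \emph{Theoret. Comput. Sci.}, 2001.
\end{thebibliography}

\end{document}
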